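\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand\Rn{\mathbb{R}}
\newcommand\bdy{\partial}
\newcommand\qbound{\preccurlyeq}
\newcommand\qequiv{\approx}
\newcommand\mass{\mathbf{M}}
\newcommand\cur[1]{[\![#1]\!]}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\dist}{dist}
\newcommand\Volmet{\Vol_{\mathrm{met}}}
\newcommand\Volcoh{\Vol_{\mathrm{coh}}}
\newcommand\FVmet{\FV_{\mathrm{met}}}
\newcommand\FVcell{\FV_{\mathrm{cell}}}
\newcommand\FVcur{\FV_{\mathrm{cur}}}
\newcommand\FVch{\FV_{\mathrm{ch}}}
\newcommand\Phimet{\Phi_{\mathrm{met}}}
\newcommand\Phicell{\Phi_{\mathrm{cell}}}
\newcommand\Phicur{\Phi_{\mathrm{cur}}}
\newcommand\Phich{\Phi_{\mathrm{ch}}}
\renewcommand\tilde{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

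\begin{document}

\title{Generalized Dehn functions by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ cover a triangulated compact Lipschitz neighborhood retract.
  Groft showed that the metric and cellular isoperimetric profiles of $X$
  are equivalent, both for fillings modeled on a $q$-manifold and for
  homological fillings, and that they depend only on homotopy below
  dimension $q$. We give a short proof. The singular projections of the
  Deformation Theorem are replaced by one explicit Lipschitz map, together
  with a rounding of each barycentric coordinate to $0$ or $1$ at a suitable
  threshold.
\end{abstract}
\maketitle

\section*{Introduction}

The Dehn function of a finite presentation counts the relators needed to
contract a trivial word of given length. If the group is the fundamental
group of a closed Riemannian manifold, one may instead measure the area
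needed to contract a loop of given length in the universal cover. The two
functions are equivalent; proofs were given by Bridson \cite{Bri} and by
Burillo and Taback \cite{BT}.

In higher dimensions, Alonso, Wang, and Pride \cite{AWP} fill spheres by
balls in a cell complex. Brady, Bridson, Forester, and Shankar \cite{BBFS}
replace the ball by an arbitrary compact manifold $M$, and a homological
version appears in \cite[Ch.~10]{ECH}. Groft \cite{Gro} treats all of these
without connectivity assumptions on the target. His main theorem is that
measuring volume and counting cells lead to equivalent profiles. He also
shows that a map inducing isomorphisms on $\pi_1,\dots,\pi_{q-1}$ preserves
the $q$-dimensional profiles. We reprove both results in full, as
theorems~\ref{T:main} and~\ref{T:homotopy}.

The difficulty is to push a $k$-dimensional map or current into the
$k$-skeleton while controlling its volume and that of the homotopy. The
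standard method goes back to Federer and Fleming \cite{FF}. One projects
radially from a point of each top-dimensional simplex, finds good centers by
averaging the singular kernel $|x-y|^{-k}$, and descends through the skeleta.
This is the route of \cite{ECH}, \cite{BT}, and \cite{Gro}. For currents
there is a further complication: the centers may lie in the support, so the
projections must be cut off and a limit taken. Groft states this case without
proof, and a detailed modern treatment is \cite[Appendix~A]{BWY}. The
Euclidean versions in \cite{Sim} and \cite{Whi} average over translations
instead of centers, but still use a singular retraction.

We proceed differently. Choose a threshold for each barycentric coordinate,
and let $s_i$ be $0$ or $1$ according as the $i$th coordinate is below or
above its threshold, with a steep transition in between. Then move to the
point with barycentric coordinates
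\[
  s_1,\quad (1-s_1)s_2,\quad (1-s_1)(1-s_2)s_3,\quad\dots.
\]
On a $k$-dimensional object, generically at most $k$ of the $s_i$ are in
transition at once, so the result lies in the $k$-skeleton. A transition of
width $\epsilon$ stretches one direction by $1/\epsilon$, and it affects a
given point with probability $O(\epsilon)$. Hence volume is controlled on
average. For currents one can take $\epsilon=0$, and the transition becomes a
slice. The argument involves no singular map, no descent through skeleta, and
no limit or compactness theorem for currents.

Several ingredients are borrowed. Choosing a deformation by averaging is the
idea of Federer and Fleming, and their deformation has a well-known
description by intersections with a dual grid (see \cite{Gut}), to which our
iterated slices are closely related. Sending a point of a simplex to the
first vertex whose random threshold it exceeds is the ``independent
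thresholds'' rule used for the multiway cut problem by Karger, Klein, Stein,
Thorup, and Young \cite{KKSTY}; see also \cite{SV}. The displayed formula is
the textbook construction of a partition of unity. The deduction of
theorem~\ref{T:main} from a deformation lemma follows \cite{Gro}, and the
transfer of fillings in theorem~\ref{T:homotopy} follows \cite{AWP} and
\cite{Gro}. Our contribution is the proof of the deformation lemmas.

Section~\ref{S:def} fixes notation and lists the textbook facts we use.
Section~\ref{S:adm} contains the one lemma we need about cellular volume, and
section~\ref{S:fill} defines the profiles. The rounding construction and the
main theorem occupy section~\ref{S:main}. Homotopy invariance is proved in
section~\ref{S:homotopy}.

\section{Definitions and standard tools}\label{S:def}

\subsection{Conventions}

Throughout, $q\ge2$ and $M$ is a compact connected oriented smooth
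$q$-manifold with nonempty boundary. The letter $N$ denotes a compact
oriented smooth $k$-manifold, $k\ge1$, which may be disconnected and may have
boundary. Both carry auxiliary Riemannian metrics. We write $\bdy f$ for the
restriction of a map $f$ to the boundary of its domain.

A simplicial complex $X$ is given the Euclidean metric of its barycentric
coordinates $x_p$, where $p$ runs over the vertices. All $k$-simplices then
have the same volume $c_k$. The \emph{carrier} of $x$ is the smallest closed
simplex containing $x$. A map $g$ into $X$ is \emph{subordinate} to $f$ if
$g(z)$ lies in the carrier of $f(z)$ for all $z$. In that case $(1-t)f+tg$ is
a homotopy in $X$. It is Lipschitz when $f$ and $g$ are, and it keeps $z$ in
every skeleton that contains $f(z)$.

\subsection{Volumes}

A Lipschitz map $f\colon N\to X$ has volume $\Volmet f=\int_N Jf$, where $Jf$
is the square root of the determinant of the pulled-back metric. We write
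$\mathbf I_k(X)$ for the compactly supported integral $k$-currents in $X$,
and $\mass$ for mass. An $L$-Lipschitz map multiplies $k$-dimensional volume
and mass by at most $L^k$. The norm $\|b\|$ of a cellular chain is the sum of
the absolute values of its coefficients. Thus a simplicial $k$-chain has mass
$c_k\|b\|$.

\begin{definition}
  Let $X$ be a CW complex. A continuous map
  $f\colon(N,\bdy N)\to(X^{(k)},X^{(k-1)})$ is called \emph{quasi-cellular}.
  If $e$ is an open $k$-cell and $W$ is a component of $f^{-1}[e]$, then
  $f\colon W\to e$ is proper and so has a degree $d_W$. Put
  \[
    \Volcoh f:=\sum_W|d_W|,
  \]
  summing over all such $e$ and $W$. We call $f$ \emph{admissible} if it maps
  each $W$ homeomorphically onto its cell.
\end{definition}

This is the cohomology volume of \cite{Gro}, because
$\check H^k(N,N\setminus W)=H^k_c(W)$. The sum is finite: the preimage of the
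set of centers of the $k$-cells is compact, so it meets only finitely many
$W$, and the other $W$ have degree zero.

Suppose $X$ is simplicial and $f$ is Lipschitz and quasi-cellular. For almost
every $y\in e$, the preimage of $y$ consists of finitely many points at which
$f$ has an invertible derivative, and hence local degree $\pm1$. At least
$|d_W|$ of these points lie in $W$. The area formula
\cite[3.2.3, 3.2.5]{Fed} therefore gives
\begin{equation}\label{E:area}
  c_k\Volcoh f\le\Volmet f,\qquad\text{with equality if $f$ is admissible.}
\end{equation}

\subsection{Quoted results}

From topology we use cellular approximation, Whitehead's theorem
\cite[\S4.1]{Hat}, and Hopf's extension theorem \cite[Ch.~5, \S1]{Hir}. The
last says that if $V$ is a compact connected oriented $k$-manifold with
boundary and $k\ge2$, then a map $\bdy V\to S^{k-1}$ of total degree zero
extends over $V$.

About currents we use the following elementary facts, which precede the
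Deformation Theorem in \cite[\S\S26--28]{Sim}.

\emph{Homotopy formula.} If $S$ is integral and $\Theta$ is a Lipschitz
homotopy defined on its support, then $\Theta_\#(\cur{0,1}\times S)$ is
integral, with boundary
$\Theta_{1\#}S-\Theta_{0\#}S-\Theta_\#(\cur{0,1}\times\bdy S)$.

\emph{Slicing.} Let $S$ be integral and $u$ a $1$-Lipschitz function. For
$a\in\Rn$, let $S^-$ and $S^+$ be the restrictions of $S$ to $\{u\le a\}$ and
$\{u>a\}$, and put $\langle S\rangle=\bdy(S^-)-(\bdy S)^-$. For almost every
$a$ these three currents are integral, and $\langle S\rangle$ is supported in
the part of the support of $S$ where $u=a$. Moreover
$\int\mass\langle S\rangle\,da\le\mass(S)$. Slices of $0$-currents are zero.

\emph{Constancy.} An integral $k$-current supported in the $(k-1)$-skeleton
of a simplicial complex is zero. One supported in the $k$-skeleton, with
boundary supported in the $(k-1)$-skeleton, is a simplicial chain. (Apply the
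constancy theorem in each open $k$-simplex.)

\section{Homotopy to an admissible map}\label{S:adm}

The following lemma takes the place of \cite[\S2]{Gro}. Its last step is that
of \cite[Lemma~2.3]{BBFS}.

\begin{lemma}\label{L:adm}
  A quasi-cellular map $f\colon N\to X$ is homotopic, through quasi-cellular
  maps, to an admissible map $g$ with $\Volcoh g=\Volcoh f$. If $X$ is
  simplicial, $g$ can be taken Lipschitz and subordinate to $f$.
\end{lemma}

\begin{proof}
  Regard each open $k$-cell $e$ as an open ball or simplex in $\Rn^k$
  centered at $0$. Let $W$ be one of the finitely many components on which
  $f$ has a zero. We change $f$ on a compact subset of $W$, keeping its
  values in $e$, so that it has exactly $|d_W|$ zeros in $W$ and is a
  diffeomorphism near each. Since $e$ is convex, any such change is realized
  by a homotopy.

  If $W$ is compact, then $d_W=0$ and we use a nonzero constant. If $W$ is an
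  interval, we make $f$ affine on a compact subinterval containing all zeros
  in its interior. Otherwise $k\ge2$. Take a compact connected smooth domain
  $V\subset W$ containing all zeros in its interior, and $|d_W|$ disjoint
  closed disks inside $V$. Map each disk diffeomorphically onto a small ball
  about $0$, with degree the sign of $d_W$. On the boundary of the remaining
  part of $V$ we now have a map to $e\setminus\{0\}\simeq S^{k-1}$ of total
  degree zero, and Hopf's theorem extends it without zeros.

  The centers now have exactly $\Volcoh f$ preimages $z_j$. If $X$ is
  simplicial, we next make $f$ Lipschitz by the usual infimal convolution:
  replace each barycentric coordinate $f_p$ by
  \[
    f_p^\lambda(z)=\inf_{z'}\bigl(f_p(z')+\lambda\dist(z,z')\bigr).
  \]
  This function is $\lambda$-Lipschitz, lies between $0$ and $f_p$, and tends
  uniformly to $f_p$ as $\lambda\to\infty$. For large $\lambda$ it equals
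  $f_p$ on fixed neighborhoods of the $z_j$, since $f_p$ is smooth there.
  Dividing by $\sum_p f_p^\lambda$, with $\lambda$ large, we obtain a
  subordinate Lipschitz map which is unchanged near the $z_j$ and has no
  other preimages of centers.

  For small $r>0$, the preimage of the shrunken cells $re\subset e$ consists
  of one open disk about each $z_j$, mapped homeomorphically onto its $re$.
  Compose with the self-map of $X^{(k)}$ that fixes $X^{(k-1)}$, dilates each
  $re$ onto $e$, and sends the rest of $e$ radially to its boundary. This
  self-map is homotopic to the identity rel $X^{(k-1)}$. In the simplicial
  case it is Lipschitz on finite subcomplexes and maps each simplex into
  itself. The composite is the required $g$.
\end{proof}

\section{Filling volumes and profiles}\label{S:fill}

\begin{definition}
  For Lipschitz $f\colon\bdy M\to X$, let $\FVmet(f)$ be the infimum of
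  $\Volmet F$ over Lipschitz $F\colon M\to X$ with $\bdy F=f$. For
  quasi-cellular $f$, define $\FVcell(f)$ likewise, using quasi-cellular $F$
  and $\Volcoh$. For an integral $(q-1)$-current $S$, let $\FVcur(S)$ be the
  infimum of $\mass(T)$ over $T\in\mathbf I_q(X)$ with $\bdy T=S$. For a
  cellular $(q-1)$-chain $b$, let $\FVch(b)$ be the infimum of $\|c\|$ over
  cellular chains $c$ with $\bdy c=b$. An object is \emph{fillable} if its
  filling volume is finite.

  The \emph{profiles} $\Phimet^{X,M}(v)$, $\Phicell^{X,M}(v)$,
  $\Phicur^{X,q}(v)$, and $\Phich^{X,q}(v)$ are the suprema, possibly
  infinite, of these four filling volumes over fillable objects whose size
  ($\Volmet$, $\Volcoh$, $\mass$, or $\|\cdot\|$ respectively) is at most $v$.
\end{definition}

We write $\Phi\qbound\Psi$ if $\Phi(v)\le A\Psi(Av)+Av+A$ for some $A>0$ and
all $v\ge0$, and $\Phi\qequiv\Psi$ if also $\Psi\qbound\Phi$.

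\begin{lemma}\label{L:collar}
  Let $H\colon\bdy M\times[0,1]\to X$ be a homotopy between $f$ and $g$. If
  $H$ is Lipschitz, then $\FVmet(f)\le\FVmet(g)+\Volmet H$. If $H$ is
  quasi-cellular, then $\FVcell(f)\le\FVcell(g)+\Volcoh H$. The last term in
  each inequality vanishes when $H$ takes values in $X^{(q-1)}$.
\end{lemma}

\begin{proof}
  Attach $H$ as a collar to a filling of $g$. The domain is again
  diffeomorphic to $M$, and the volumes add.
\end{proof}

By lemma~\ref{L:adm} and this collar construction, $\FVcell$ and $\Phicell$
are unchanged if only admissible maps are allowed, as in \cite{BBFS}. Groft
gives further descriptions of the same profile through triangulations and
relative homotopy groups; we have no need of them.

He also asks that a basepoint $*\in\bdy M$ be sent to a vertex, which does
not affect the profile. Indeed, let $f\colon\bdy M\to X$ be admissible. A
closed manifold is not a disjoint union of open disks, so after an isotopy of
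$\bdy M$ we have $f(*)\in X^{(q-2)}$. Precompose with a map collapsing a
small disk about $*$, and use that disk to drag $f(*)$ to a vertex within
$X^{(q-2)}$. Neither $\Volcoh f$ nor $\FVcell(f)$ changes.

\section{Metric and cellular profiles}\label{S:main}

Let $Y$ be a compact Lipschitz neighborhood retract, such as a compact
Riemannian manifold, with a Lipschitz triangulation (a bi-Lipschitz
homeomorphism from a finite simplicial complex). Let $X\to Y$ be any covering
map, and lift the metric and the triangulation to $X$.

\begin{theorem}[{\cite[Theorem~1]{Gro}}]\label{T:main}
  For every $q\ge2$ and every $M$, we have
  $\Phimet^{X,M}\qequiv\Phicell^{X,M}$ and
  $\Phicur^{X,q}\qequiv\Phich^{X,q}$.
\end{theorem}

The lifted triangulation is locally bi-Lipschitz with a uniform constant, so
it distorts volumes and masses by bounded factors. We may therefore assume
that $X$ is a simplicial complex with its standard metric.

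Number the vertices of $Y$ from $1$ to $n$, and \emph{color} each vertex of
$X$ with the number of its image. The vertices of any simplex have distinct
colors. Let $u_i(x)$ be the largest $x_p$ with $p$ of color $i$. The
functions $u_i$ are $1$-Lipschitz and sum to $1$. Put $\delta=1/(4n)$ and
\[
  Z=\{\,(s,x)\in[0,1]^n\times X:\ s_i=0\text{ if }u_i(x)<\delta,\quad
  s_i=1\text{ if }u_i(x)>3\delta\,\}.
\]
For $(s,x)\in Z$ and a vertex $p$ of color $i$, define
\[
  \rho(s,x)_p=\min(1,x_p/\delta)\;s_i\prod_{j<i}(1-s_j),
\]
and let $\Theta(t,s,x)=(1-t)x+t\rho(s,x)$ for $0\le t\le1$.

\begin{lemma}\label{L:rho}
  The point $\Theta(t,s,x)$ lies in the carrier of $x$, and
  $\Theta\colon[0,1]\times Z\to X$ is Lipschitz with a constant $L$ depending
  only on $n$. If at most $k$ of the $s_i$ lie in $(0,1)$, then
  $\rho(s,x)\in X^{(k)}$.
\end{lemma}

\begin{proof}
  If $s_i>0$, the carrier of $x$ has exactly one vertex $p$ of color $i$, and
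  $x_p\ge\delta$. So $\rho$ gives this vertex the weight
  $s_i\prod_{j<i}(1-s_j)$, and all other coordinates of $\rho$ vanish. Some
  $u_i(x)$ is at least $1/n>3\delta$, so some $s_i$ equals $1$, and the
  weights sum to $1-\prod_j(1-s_j)=1$. Thus $\rho(s,x)$ lies in the carrier,
  and so does $\Theta(t,s,x)$. Each coordinate of $\Theta$ has Lipschitz
  constant bounded in terms of $n$, and at most $n$ coordinates are nonzero
  at any point; this gives $L$. Finally, the $i$th weight is nonzero only if
  $0<s_i<1$ or $i$ is the first index with $s_i=1$.
\end{proof}

To deform a $k$-dimensional object into $X^{(k)}$, it is now enough to lift
it to $Z$, with comparable volume, so that at most $k$ of the $s_i$ lie in
$(0,1)$ at any point. We do this first for maps and then for currents. From
here on $k\le q$, and $C$ denotes a constant depending only on $n$ and $q$.

\begin{lemma}\label{L:maps}
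  For every Lipschitz $f\colon N\to X$ there are a Lipschitz map
  $g\colon N\to X^{(k)}$ subordinate to $f$ and a Lipschitz homotopy $H$ from
  $f$ to $g$ such that $\Volmet g+\Volmet H\le C\Volmet f$.
\end{lemma}

\begin{proof}
  Write $w_i=u_i\circ f$. For $a\in A:=[\delta,2\delta]^n$ and
  $0<\epsilon\le\delta$, put
  \[
    s_i=\min\bigl(1,\max\bigl(0,(w_i-a_i)/\epsilon\bigr)\bigr).
  \]
  Then $\hat f=(s,f)$ is a Lipschitz map $N\to Z$.

  Call $a$ \emph{bad} if there are a point of $N$ and a set $I$ of $k+1$
  indices such that $0<s_i<1$ at that point for all $i\in I$. Then
  $(a_i)_{i\in I}$ is within $\epsilon$, in each coordinate, of the image of
  $(w_i)_{i\in I}\colon N\to\Rn^{k+1}$. That image is compact, and it has
  measure zero because $N$ is $k$-dimensional and the map is Lipschitz. So
  the measure of its $\epsilon$-neighborhood tends to zero with $\epsilon$.
  Fix $\epsilon$ so small that the bad $a$ occupy less than half of $A$.

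  Let $m_i$ equal $1/\epsilon$ where $a_i\le w_i\le a_i+\epsilon$, and $0$
  elsewhere. Almost everywhere on $N$, the metric pulled back by $\hat f$ is
  $|df|^2+\sum_i ds_i^2$, and $ds_i^2\le m_i^2|df|^2$ as quadratic forms.
  Adding the square $\alpha^2\le m^2Q$ of a linear form to a positive
  semidefinite form $Q$ multiplies the determinant by at most $1+m^2$. Hence
  \[
    \Volmet\hat f\le\int_N Jf\,\prod_{i=1}^n(1+m_i).
  \]
  At a fixed point of $N$, the number $m_i$ depends only on $a_i$ and has
  mean at most $1/\delta=4n$. By Fubini's theorem, the right side has mean at
  most $(1+4n)^n\Volmet f$ over $A$. It is therefore at most
  $2(1+4n)^n\Volmet f$ on at least half of $A$, and in particular at some $a$
  which is not bad.

  For this $a$, take $g=\rho\circ\hat f$ and $H(z,t)=\Theta(t,\hat f(z))$. By
  lemma~\ref{L:rho}, $g$ is subordinate to $f$ and maps into $X^{(k)}$, and
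  the two volumes are at most $L^k\Volmet\hat f$ and $L^{k+1}\Volmet\hat f$.
\end{proof}

\begin{lemma}\label{L:currents}
  Let $T\in\mathbf I_k(X)$, with $k\ge1$ and $\bdy T$ supported in
  $X^{(k-1)}$. There are a simplicial $k$-chain $P$ and a current
  $R\in\mathbf I_{k+1}(X)$ such that $P-T=\bdy R$ and
  $\mass(P)+\mass(R)\le C\mass(T)$.
\end{lemma}

\begin{proof}
  We adjoin the coordinates $s_1,\dots,s_n$ one at a time. Given an integral
  current $S$ in $[0,1]^{i-1}\times X$, slice it by $u_i$ at a level
  $a\in[\delta,2\delta]$ and put
  \[
    \Gamma_iS=\cur0\times S^-+\cur1\times S^+
      +\cur{0,1}\times\langle S\rangle,
  \]
  where the new factor is the coordinate $s_i$. This is $S$ placed on the
  graph of a step function, with the jump filled in. Forgetting $s_i$ pushes
  $\Gamma_iS$ forward to $S$, and maps its support into that of $S$. On its
  support, $s_i=0$ where $u_i<a$ and $s_i=1$ where $u_i>a$. The identities
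  \[
    \bdy(S^\mp)=(\bdy S)^\mp\pm\langle S\rangle,\qquad
    \bdy\langle S\rangle=-\langle\bdy S\rangle
  \]
  give $\bdy\Gamma_iS=\Gamma_i\bdy S$. By the slicing inequality, the levels
  $a$ for which $\mass(\Gamma_iS)\le(1+4n)\mass(S)$ have positive measure.
  Finally, $u_i$ depends only on the point of $X$. So if
  $S=\cur F\times S'$ with $F$ a face of the cube, then
  $S^\pm=\cur F\times(S')^\pm$ and
  $\langle S\rangle=(-1)^{\dim F}\cur F\times\langle S'\rangle$.

  Form $\hat T=\Gamma_n\cdots\Gamma_1T$. At each step choose a level which
  satisfies the mass bound and at which the finitely many currents involved
  have integral slices. Then $\hat T$ is an integral current in $Z$ which
  projects to $T$, its boundary lies over $X^{(k-1)}$, and
  $\mass(\hat T)\le(1+4n)^n\mass(T)$. It is a finite sum of terms
  $\cur F\times T_F$, where $F$ is a face of $[0,1]^n$ and $T_F$ is a current
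  of dimension $k-\dim F\ge0$. Hence at most $k$ of the $s_i$ lie in $(0,1)$
  at any point of its support.

  Put $P=\rho_\#\hat T$ and $R=\Theta_\#(\cur{0,1}\times\hat T)$. Lemma
  \ref{L:rho} gives the mass bound and shows that $P$ is supported in
  $X^{(k)}$. It also shows that the $k$-current
  $\Theta_\#(\cur{0,1}\times\bdy\hat T)$ is supported in $X^{(k-1)}$, so this
  current vanishes. The homotopy formula now reads $\bdy R=P-T$. In
  particular $\bdy P=\bdy T$, so $P$ is a simplicial chain by constancy.
\end{proof}

\begin{lemma}\label{L:FV}
  For every Lipschitz $f\colon\bdy M\to X^{(q-1)}$ and every simplicial
  $(q-1)$-chain $b$,
  \[
    \FVmet(f)\le c_q\FVcell(f)\le C\FVmet(f),\qquad
    \FVcur(b)\le c_q\FVch(b)\le C\FVcur(b).
  \]
  In particular, the two meanings of ``fillable'' agree for such $f$ and $b$.
\end{lemma}

\begin{proof}
  Suppose $F$ fills $f$ and $F'$ is a Lipschitz map subordinate to $F$. The
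  straight-line homotopy from $f$ to $\bdy F'$ is Lipschitz and stays in
  $X^{(q-1)}$. By lemma~\ref{L:collar}, $f$ and $\bdy F'$ have the same
  filling volumes in both senses.

  If $F$ is quasi-cellular, take $F'$ from lemma~\ref{L:adm}. Then
  \eqref{E:area} gives $\FVmet(f)\le\Volmet F'=c_q\Volcoh F$. If $F$ is
  Lipschitz, take $F'$ from lemma~\ref{L:maps}. It is quasi-cellular, and
  \eqref{E:area} gives $c_q\FVcell(f)\le\Volmet F'\le C\Volmet F$.

  A simplicial filling $c$ of $b$ is a current of mass $c_q\|c\|$.
  Conversely, lemma~\ref{L:currents} turns a filling $T$ of $b$ into a
  simplicial filling of mass at most $C\mass(T)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:main}]
  Let $f\colon\bdy M\to X$ be quasi-cellular and fillable, with
  $\Volcoh f\le v$. By lemmas~\ref{L:adm} and~\ref{L:collar} we may assume
  that $f$ is Lipschitz and admissible, so that $\Volmet f\le c_{q-1}v$.
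  Lemma~\ref{L:FV} then gives
  \[
    c_q\,\Phicell^{X,M}(v)\le C\,\Phimet^{X,M}(c_{q-1}v).
  \]
  Conversely, let $f$ be Lipschitz and fillable, with $\Volmet f\le v$. Take
  $g$ and $H$ from lemma~\ref{L:maps} with $N=\bdy M$. Then $g$ is fillable
  and $\FVmet(f)\le\FVmet(g)+Cv$ by lemma~\ref{L:collar}, while
  $\Volcoh g\le Cv/c_{q-1}$ by \eqref{E:area}. Applying lemma~\ref{L:FV} to
  $g$ gives
  \[
    \Phimet^{X,M}(v)\le c_q\,\Phicell^{X,M}(Cv/c_{q-1})+Cv.
  \]

  The same two inequalities hold for $\Phich^{X,q}$ and $\Phicur^{X,q}$. The
  first is immediate from lemma~\ref{L:FV}. For the second, let $S$ be a
  fillable $(q-1)$-current of mass at most $v$. It is a cycle, so
  lemma~\ref{L:currents} gives $P-S=\bdy R$ with $\mass(P)+\mass(R)\le Cv$.
  Then $P$ is fillable, $\|P\|\le Cv/c_{q-1}$, and
  $\FVcur(S)\le\FVcur(P)+Cv\le c_q\FVch(P)+Cv$.
\end{proof}

\section{Profiles and low-dimensional homotopy}\label{S:homotopy}

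\begin{theorem}[{\cite[Theorem~2]{Gro}}]\label{T:homotopy}
  Let $X$ and $Y$ be connected CW complexes with finite $q$-skeleta, and let
  $f\colon Y\to X$ induce isomorphisms on $\pi_t$ for $1\le t<q$. Let
  $\tilde Y$ and $\tilde X$ be the covers belonging to a subgroup
  $G\subseteq\pi_1(Y)$ and to $f_*[G]$. Then
  $\Phicell^{\tilde Y,M}\qequiv\Phicell^{\tilde X,M}$ for every $M$ of
  dimension $q$, and $\Phich^{\tilde Y,q}\qequiv\Phich^{\tilde X,q}$.
\end{theorem}

\begin{proof}
  Attach cells of dimension greater than $q$ to both complexes so as to kill
  $\pi_t$ for all $t\ge q$. This changes neither the lower homotopy groups
  nor the $q$-skeleta of the covers, and the profiles depend only on those
  skeleta. The map $f$ extends over the new cells, and the extension is a
  homotopy equivalence by Whitehead's theorem. The situation is now
  symmetric, so it suffices to bound the profiles of $\tilde Y$ by those of
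  $\tilde X$.

  Let $g$ be a homotopy inverse of $f$, and $h\colon Y\times[0,1]\to Y$ a
  homotopy from the identity to $gf$. We may take all three maps based and
  cellular. They lift to $\tilde f$, $\tilde g$, and a homotopy $\tilde h$
  from the identity to $\tilde g\tilde f$. Let $K\ge1$ bound the finitely
  many numbers $\Volcoh(\phi\chi)$, where $\phi\in\{f,g,h\}$ and $\chi$ is
  the characteristic map of a cell, of dimension between $1$ and $q$, in the
  domain of $\phi$. Open cells are evenly covered, so the same bound holds
  for the lifts. If $\omega$ is an admissible map of dimension at most $q$
  into the domain of $\tilde\phi$, then each disk of $\omega$ contributes at
  most $K$ to $\Volcoh(\tilde\phi\omega)$, and nothing else contributes. Thus
  \[
    \Volcoh(\tilde\phi\omega)\le K\Volcoh\omega.
  \]

  Now let $\omega\colon\bdy M\to\tilde Y$ be admissible and fillable, with
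  $\Volcoh\omega\le v$. Then $\tilde f\omega$ is fillable and has volume at
  most $Kv$, so it has an admissible filling $F$ of volume at most
  $\Phicell^{\tilde X,M}(Kv)$. The map $\tilde gF$ fills
  $\tilde g\tilde f\omega$. The map $\omega\times1$ from $\bdy M\times[0,1]$
  to $\tilde Y\times[0,1]$ is admissible of volume at most $v$, so
  $\tilde h\circ(\omega\times1)$ is a homotopy from $\omega$ to
  $\tilde g\tilde f\omega$ of volume at most $Kv$. By lemma~\ref{L:collar},
  \[
    \Phicell^{\tilde Y,M}(v)\le K\,\Phicell^{\tilde X,M}(Kv)+Kv.
  \]
  The coefficients of a cellular chain map are sums of the degrees $d_W$, so
  each $\tilde\phi_\#$ multiplies norms by at most $K$ in dimensions $q-1$
  and $q$. If $b$ is a fillable chain in $\tilde Y$ and $c$ fills
  $\tilde f_\#b$, then $\tilde g_\#c-\tilde h_\#([0,1]\times b)$ fills $b$.
  This gives the same inequality for $\Phich$.
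\end{proof}

Combining the two theorems yields the metric statement. Taking $f$ to be the
identity shows in particular that the profiles of a cover of a compact
manifold are, up to equivalence, independent of the Riemannian metric on the
base.

\begin{corollary}[{\cite[Corollary~2]{Gro}}]
  Let $X$ and $Y$ be connected compact Lipschitz neighborhood retracts with
  Lipschitz triangulations, and let $f$, $\tilde X$, $\tilde Y$ be as in
  theorem~\ref{T:homotopy}. Then
  $\Phimet^{\tilde Y,M}\qequiv\Phimet^{\tilde X,M}$ for every $M$ of
  dimension $q$, and $\Phicur^{\tilde Y,q}\qequiv\Phicur^{\tilde X,q}$.
\end{corollary}

\section{Further questions}

Once $X$ had its standard metric, section~\ref{S:main} used the covering map
only to color the vertices. The proof thus applies to any connected
simplicial complex of bounded degree. Our constants grow rapidly with the
number of colors, and we have not tried to optimize them; it would be
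interesting to know what a better distribution of thresholds can achieve. The
argument says nothing about Groft's question whether profiles that are
everywhere finite are determined by the fundamental group.

\end{document}
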